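\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{defin}{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z} \def\R{\mathbb R} \def\FP{{\rm FP}} \def\F{{\rm F}}
\def\NN{\mathcal N} \def\MM{\mathcal M} \def\ZZ{\mathcal Z}
\def\CC{\mathcal C} \def\Des{{\rm Des}} \def\Ker{{\rm Ker}}
\def\Hom{{\rm Hom}}

\title[Higher finiteness properties in Artin groups]{Parabolic subgroups and higher finiteness properties in Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Bieri--Neumann--Strebel--Renz invariants of an Artin group $A[\Gamma]$ satisfying the $K(\pi,1)$ conjecture.
Our main result computes $\Sigma^n(A[\Gamma],\Z)$ for all $n$ when no label of $\Gamma$ equals $4$: the link condition of Escart\'in-Ferrer and Mart\'inez-P\'erez, known to be sufficient, is also necessary.
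Thus one can read from $\Gamma$ which subgroups containing the commutator subgroup are of type $\FP_n$.
When the label $4$ occurs, the only characters left aside are those that vanish on the center of a standard parabolic subgroup of type $B$ without vanishing on that subgroup.
For the same characters and a class of groups containing those of FC type, we also determine the homotopical invariants in degrees $n \ge 3$.
In degree $2$ we show that the homotopical link condition is not necessary.
\end{abstract}

\maketitle


\section{Introduction}\label{sec1}

Let $\Gamma$ be a \emph{Coxeter graph} with finite vertex set $S$.
Thus each pair of distinct vertices $s,t$ carries a number $m_{s,t}=m_{t,s} \in \{2,3,\dots,\infty\}$, and this pair is an edge of $\Gamma$, labeled with $m_{s,t}$, when $m_{s,t} \ge 3$.
The \emph{Artin group} of $\Gamma$ is
\[
A[\Gamma] = \langle S \mid \underbrace{sts\cdots}_{m_{s,t}} = \underbrace{tst\cdots}_{m_{s,t}} \text{ whenever } m_{s,t} \neq \infty \rangle\,,
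\]
and adding the relations $s^2=1$ gives the \emph{Coxeter group} $W[\Gamma]$.
A subset $X \subseteq S$ spans a full subgraph $\Gamma_X$, and the groups $W[\Gamma_X]$ and $A[\Gamma_X]$ embed in $W[\Gamma]$ and $A[\Gamma]$ as \emph{standard parabolic subgroups} (see \cite{Bou68,vLek83}).
We call $X$ \emph{spherical} if $W[\Gamma_X]$ is finite, and \emph{free of infinity} if no label of $\Gamma_X$ is $\infty$.
The graph $\Gamma$ is of \emph{FC type} when these two notions coincide.

Throughout the paper we assume that $\Gamma$ satisfies the \emph{$K(\pi,1)$ conjecture}, that is, that its Salvetti complex is aspherical.
This is known for many families, among them the graphs of FC type \cite{CD95} and those of affine type \cite{PS21}.
According to the recent preprint \cite{Ope26} it holds for every $\Gamma$, so that the assumption is no restriction.

A \emph{character} of a group $G$ is a non-zero homomorphism $\chi : G \to \R$.
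The classes $[\chi]$ of characters modulo positive scalars form the \emph{character sphere} of $G$.
Bieri, Neumann, Strebel, and Renz \cite{BNS87,BR88,Ren88} introduced open subsets $\Sigma^n(G) \subseteq \Sigma^n(G,\Z)$ of this sphere, which tell which subgroups containing $[G,G]$ are of type $\F_n$ or $\FP_n$ (see Subsection \ref{subsec2_3}).
For right-angled Artin groups they were computed by Meier--Meinert--VanWyk \cite{MMV98}, who extended the theorem of Bestvina--Brady \cite{BB97}.
The problem of doing the same for other Artin groups was taken up in \cite{MMV01}, and then in \cite{BCM22,EM24,Esc25,AEM26}.
The expected answer involves the following objects.

\begin{defin}
Let $\chi$ be a character of $A[\Gamma]$.
A vertex $s$ is \emph{dead} if $\chi(s)=0$.
An edge $\{u,v\}$ of $\Gamma$ is \emph{dead} if its label is finite and even and $\chi(u)=-\chi(v) \neq 0$.
For a spherical subset $X$, we denote by $X^\dagger$ the union of the dead vertices and the dead edges contained in $X$.
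A spherical subset $T$, possibly empty, is \emph{dead} if $T^\dagger=T$.
Its \emph{living link} $L_T$ is the simplicial complex whose simplices are the non-empty $Y \subseteq S \setminus T$ such that $T \cup Y$ is spherical and $(T \cup Y)^\dagger = T$.
We say that $\chi$ satisfies the \emph{$n$-link condition} if
\[
\tilde H_j (L_T;\Z)=0 \quad \text{for every dead subset } T \text{ and every } j \le n-1-|T|\,,
\]
with the convention $\tilde H_{-1}(\emptyset;\Z)=\Z$.
\end{defin}

The label $4$ has a special status, being the only even label of a connected spherical graph with more than two vertices.
Recall that the graph of type $B_p$ is a path $s_1, \dots, s_p$ in which $\{s_1,s_2\}$ has label $4$ and the other edges have label $3$.

\begin{defin}
The character $\chi$ is \emph{resonant} if $\Gamma$ has a full subgraph $s_1,\dots,s_p$ of type $B_p$, with $p \ge 2$, such that $\chi(s_1)=-(p-1)\chi(s_2) \neq 0$.
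\end{defin}

For a non-resonant character, the $n$-link condition is the \emph{strong $n$-link condition} of Escart\'in-Ferrer and Mart\'inez-P\'erez \cite{EM24} (see Remark \ref{rem4_2}).
Generalizing \cite{BCM22}, they prove that it implies $[\chi] \in \Sigma^n(A[\Gamma],\Z)$, and they leave the converse open.
They obtain it for discrete characters with no dead subset other than $\emptyset$, and in two situations where a single prime divides $m_{s,t}/2$ for all even $m_{s,t}>2$.
The case $n=2$ is the subject of the $\Sigma^2$-conjecture of \cite{Esc25}, proved there for $2$-dimensional and for coherent Artin groups.
For $n=1$ the condition is the one proposed by Almeida--Kochloukova \cite{AK15}.
It is also known that $\Sigma^n(A[\Gamma],\Z)$ is either empty or dense \cite{AEM26}.
Our main result is the converse, in all degrees, for all non-resonant characters.

\begin{thm}\label{thm1_1}
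Let $\chi$ be a non-resonant character of $A[\Gamma]$ and let $n \ge 1$.
Then $[\chi] \in \Sigma^n(A[\Gamma],\Z)$ if and only if $\chi$ satisfies the $n$-link condition.
\end{thm}

In the absence of the label $4$ no character is resonant, and the computation is complete.

\begin{corl}\label{corl1_2}
Suppose that no label of $\Gamma$ equals $4$, and let $n \ge 1$.
\begin{itemize}
\item[(1)]
The complement of $\Sigma^n(A[\Gamma],\Z)$ is a finite union of rational subspheres, which can be computed from $\Gamma$.
\item[(2)]
A subgroup $N$ containing the commutator subgroup of $A[\Gamma]$ is of type $\FP_n$ if and only if every character vanishing on $N$ satisfies the $n$-link condition.
This can be decided from $\Gamma$ and generators of the image of $N$ in the abelianization.
\end{itemize}
\end{corl}

\begin{proof}
Consider in $\Hom(A[\Gamma],\R)$ the rational hyperplanes $\chi(s)=0$ and $\chi(u)+\chi(v)=0$, for $s,u,v \in S$.
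The dead subsets and their links depend only on the smallest intersection of these hyperplanes that contains $\chi$.
Since $\Sigma^n(A[\Gamma],\Z)$ is open, Theorem \ref{thm1_1} shows that its complement is cut out by those intersections whose generic point violates the $n$-link condition.
This proves (1), and (2) follows from Theorem \ref{thm2_4}\,(1).
\end{proof}

We turn to the homotopical invariants.
It is shown in \cite{EM24} that $[\chi] \in \Sigma^n(A[\Gamma])$ if the \emph{homotopical $n$-link condition} holds.
For non-resonant $\chi$ this condition says that $L_T$ is $(n-1-|T|)$-connected for every dead subset $T$.
The next result applies in particular to all graphs of FC type.

\begin{thm}\label{thm1_3}
Suppose that every free of infinity subset of $S$ with three elements is spherical.
Let $\chi$ be a non-resonant character and let $n \ge 3$.
Then $[\chi] \in \Sigma^n(A[\Gamma])$ if and only if $\chi$ satisfies the $n$-link condition and $L_\emptyset$ is simply connected.
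The same holds for $n=2$ if there is no dead edge.
\end{thm}

In view of the right-angled case, one would expect the restriction on $n=2$ to be superfluous.
It is not, and so the homotopical part of the question of \cite{EM24} has a negative answer.

\begin{thm}\label{thm1_4}
There exist a Coxeter graph $\Gamma$ of FC type, with one edge labeled with $6$ and all other edges labeled with $\infty$, and a character $\chi : A[\Gamma] \to \Z$, such that $\Ker(\chi)$ is finitely presented and $L_\emptyset$ is not simply connected.
In particular, $[\chi] \in \Sigma^2(A[\Gamma])$ although the homotopical $2$-link condition fails.
\end{thm}

\begin{rem}\label{rem1_5}
We make no claim about resonant characters.
Nor do we determine the homotopical invariants in the cases not covered by Theorem \ref{thm1_3}.
\end{rem}

Our strategy shares some features, notably the use of free of infinity subsets, with the work of G\'alvez Mateos--Gavazzi--Paris \cite{GGP26} on the word problem in virtual Artin groups, which itself builds on \cite{GP12}.
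There, a question is moved to standard parabolic subgroups by means of retractions, the necessary compatibilities are checked in the Coxeter group and its root system, and the labels $\infty$ are handled by passing to free of infinity subsets.
Here the question is the non-vanishing of a homology group with Novikov coefficients.
Two retractions onto standard parabolic subgroups turn it into two systems of linear equations on Coxeter groups, with equations attached to the cosets of finite parabolic subgroups.
The root system shows that these equations are compatible, and the free of infinity subsets control the fundamental group.
The earlier partial converses rely on the homology of abelian covers, which does not detect the link condition in general (see \cite{Koc21}).

The text has four further sections.
Section \ref{sec2} collects the known results that we use.
In Section \ref{sec3} we solve the two systems of equations; Proposition \ref{prop3_2} is the heart of the paper.
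Theorem \ref{thm1_1} is proved in Section \ref{sec4}, and Theorems \ref{thm1_3} and \ref{thm1_4} in Section \ref{sec5}.


\section{Preliminaries}\label{sec2}

Subsections \ref{subsec2_1} and \ref{subsec2_2} deal with standard parabolic subgroups and with roots.
Subsection \ref{subsec2_3} explains how the homological invariants are read from a finite chain complex.
Subsection \ref{subsec2_4} is needed only for Theorem \ref{thm1_3}.
Nothing in this section is new, but we give short proofs of the statements that we use in a particular form.
We write $A=A[\Gamma]$, $W=W[\Gamma]$, $A_X=A[\Gamma_X]$, and $W_X=W[\Gamma_X]$.
Our references for Coxeter groups are \cite{Bou68,Dav08}.

\subsection{Standard parabolic subgroups and retractions}\label{subsec2_1}

Let $\ell$ be the word length on $W$.
All reduced expressions of $w \in W$ represent the same element $\sigma(w)$ of $A$.
For spherical $X$ we denote by $w_X$ the longest element of $W_X$.
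For $Y \subseteq X$ we denote by $W_X^Y$ the set of $w \in W_X$ that have minimal length in $wW_Y$, and we set
\[
[X:Y] = \sum_{w \in W_X^Y} (-1)^{\ell(w)} \sigma(w) \in \Z A\,.
\]

\begin{lem}\label{lem2_1}
Let $X$ be spherical.
\begin{itemize}
\item[(1)]
If $Z \subseteq Y \subseteq X$, then $[X:Z]=[X:Y]\,[Y:Z]$.
\item[(2)]
If $X_1,\dots,X_p$ are the vertex sets of the connected components of $\Gamma_X$, and $Y \subseteq X$, then $[X:Y]=\prod_i [X_i : X_i \cap Y]$.
\item[(3)]
If $X=\{u,v\}$ and $m_{u,v}=2k$, then $[X:\emptyset]=(1-v) \big( \sum_{i=0}^{k-1}(uv)^i \big) (1-u)$.
\end{itemize}
\end{lem}

\begin{proof}
Multiplication is a bijection $W_X^Y \times W_Y^Z \to W_X^Z$ under which lengths add.
This gives (1), and (2) is similar.
For (3), observe that $(uv)^i$, $v(uv)^i$, $(uv)^iu$, and $v(uv)^iu$, for $0 \le i<k$, are reduced expressions of the $4k$ elements of $W_X$.
\end{proof}

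Given a character $\chi$, we denote by $S_0$ the set of dead vertices and we set $S_1=S \setminus S_0$.

\begin{lem}\label{lem2_2}
For $i \in \{0,1\}$ there is a homomorphism $\rho_i : A \to A_{S_i}$ that fixes the elements of $S_i$ and sends the other generators to $1$.
Moreover, $\chi \circ \rho_1=\chi$.
\end{lem}

\begin{proof}
If $m_{s,t}$ is odd, then $s$ and $t$ are conjugate, hence they both lie in $S_0$ or both in $S_1$.
A relation of even length still holds after one of its two letters is erased.
\end{proof}

\subsection{Roots}\label{subsec2_2}

Let $V$ be a real vector space with basis $\{\alpha_s \mid s \in S\}$.
For $s \neq t$ we set $c_{s,t}=2\cos(\pi/m_{s,t})$, with $c_{s,t}=2$ if $m_{s,t}=\infty$.
So $c_{s,t}=0$ if $m_{s,t}=2$, and $c_{s,t}$ is at least $1$, $\sqrt 2$, $\sqrt 3$ if $m_{s,t}$ is at least $3$, $4$, $6$, respectively.
We endow $V$ with the symmetric bilinear form given by $\langle \alpha_s,\alpha_s \rangle=2$ and $\langle \alpha_s,\alpha_t \rangle=-c_{s,t}$.
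The group $W$ acts on $V$ by $s(y)=y-\langle y,\alpha_s \rangle \alpha_s$ and preserves this form.

Let $V^+$ be the cone of non-negative combinations of the $\alpha_s$.
A \emph{root} is a vector $w(\alpha_s)$.
It lies in $V^+$ if $\ell(ws)>\ell(w)$, and in $-V^+$ otherwise.
We set
\[
\ZZ=\{ y \in V \mid w(y) \in V^+ \text{ for all } w \in W\}\,.
\]
This is a closed convex $W$-invariant cone, closely related to the imaginary cone of $W$ (see \cite{Dye19}).
A vector $y \in V^+$ is called \emph{antidominant} if $\langle y,\alpha_s \rangle \le 0$ for all $s \in S$.
Note that this inequality is automatic when $\alpha_s$ does not occur in $y$.

\begin{lem}\label{lem2_3}
Every antidominant vector belongs to $\ZZ$.
\end{lem}

\begin{proof}
Let $y$ be antidominant.
If $\ell(ws)>\ell(w)$, then $ws(y)-w(y)=-\langle y,\alpha_s \rangle\, w(\alpha_s) \in V^+$.
We conclude by induction on the length.
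\end{proof}

\subsection{Sigma invariants and Novikov homology}\label{subsec2_3}

Let $G$ be a group having a finite classifying space with one vertex, and let $E$ be the universal cover of this space.
We identify the vertices of $E$ with the elements of $G$.
For a character $\chi$ and $b \in \R$, let $E_b$ be the largest subcomplex of $E$ all of whose vertices satisfy $\chi \ge b$.
Then $[\chi] \in \Sigma^n(G)$ (resp. $[\chi] \in \Sigma^n(G,\Z)$) if, for some $b \ge 0$, the inclusion $E_0 \to E_{-b}$ is trivial in homotopy (resp. in reduced homology) in all degrees less than $n$.

\begin{thm}[Bieri--Renz \cite{BR88}, Renz \cite{Ren88}]\label{thm2_4}
The sets $\Sigma^n(G)$ and $\Sigma^n(G,\Z)$ are open, and the following hold.
\begin{itemize}
\item[(1)]
A subgroup $N \supseteq [G,G]$ is of type $\F_n$ (resp. $\FP_n$) if and only if $[\chi]$ lies in $\Sigma^n(G)$ (resp. $\Sigma^n(G,\Z)$) for every character $\chi$ vanishing on $N$.
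\item[(2)]
$\Sigma^n(G)=\Sigma^2(G) \cap \Sigma^n(G,\Z)$ for $n \ge 2$.
\end{itemize}
\end{thm}

The \emph{Novikov ring} $\NN$ of $(G,\chi)$ consists of the formal sums $\sum_{g \in G} \lambda_g\, g$, with $\lambda_g \in \Z$, such that for each $b \in \R$ only finitely many $g$ satisfy $\lambda_g \neq 0$ and $\chi(g) \le b$.
If an element of $\Z G$ has a single term on which $\chi$ is minimal, and this term has coefficient $\pm 1$, then a geometric series shows that this element is a unit of $\NN$.
Proofs of the following can be found in the appendix to \cite{Bie07} and in \cite{Fis24}.

\begin{thm}[Sikorav \cite{Sik87}]\label{thm2_5}
Let $P_*$ be a free resolution of the trivial left $\Z G$-module $\Z$.
Then $[\chi] \in \Sigma^n(G,\Z)$ if and only if $H_i(\NN \otimes_{\Z G} P_*)=0$ for all $i \le n$.
\end{thm}

Some authors exchange $\chi$ and $-\chi$ in this statement.
For an Artin group this makes no difference, since inverting all standard generators defines an automorphism.

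Choose a total order on $S$.
For $s \in X \subseteq S$, let $\varepsilon(X,s)=(-1)^j$, where $j$ is the number of elements of $X$ smaller than $s$.

\begin{thm}[Salvetti \cite{Sal94}, De Concini--Salvetti \cite{DS96}]\label{thm2_6}
The cellular chain complex $P_*$ of the universal cover of the Salvetti complex is the free left $\Z A$-module with one generator $e_X$ of degree $|X|$ for each spherical subset $X$, and
\[
\partial e_X = \sum_{s \in X} \varepsilon(X,s)\, [X : X \setminus \{s\}]\, e_{X \setminus \{s\}}\,.
\]
\end{thm}

The vertices of the cell $g e_X$ lie in the coset $gA_X$.
Changing the order on $S$ amounts to changing the signs of some $e_X$.
By our standing assumption, $P_*$ is a resolution of $\Z$.

\subsection{Free of infinity subsets}\label{subsec2_4}

The splittings of $A$ along the labels $\infty$ are encoded in a cube complex.
Its vertices are the cosets $gA_X$ with $X$ free of infinity, and its cubes are the intervals $[gA_X,gA_Y]$ for inclusion.
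Godelle and Paris \cite{GP12} proved that this complex is CAT(0) (see also \cite{CM19}).
We need the following consequence.

\begin{prop}\label{prop2_7}
One can assign to each $g \in A$ a subset $D(g) \subseteq S$, non-empty when $g \neq 1$, such that the following hold for every free of infinity subset $X$.
\begin{itemize}
\item[(1)]
$D(g) \subseteq X$ for all $g \in A_X$.
\item[(2)]
For all $g \in A$, the union of the sets $D(g')$, $g' \in gA_X$, is free of infinity.
\end{itemize}
\end{prop}

\begin{proof}
Orient each edge of the cube complex towards the larger coset.
Opposite sides of a square have parallel orientations, hence each hyperplane has a lower side and an upper side.
The edges at the vertex $o=\{1\}$ join it to the vertices $A_{\{s\}}$.
Let $J_s$ be the hyperplane dual to $[o,A_{\{s\}}]$.
For a vertex $x$, let $D(x)$ be the set of $s \in S$ such that $x$ is on the upper side of $J_s$.

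If $x \subseteq y$, then $D(x) \subseteq D(y)$.
If $x \neq o$, then $D(x) \neq \emptyset$, because the hyperplane dual to the first edge of a shortest edge path from $o$ to $x$ separates these two vertices.
We have $D(A_X)=X$, because $o$ and $A_X$ are opposite vertices of a cube.
Finally, if $s,t \in D(x)$ are distinct, then the vertices $o$, $A_{\{s\}}$, $A_{\{t\}}$, and $x$ show that $J_s$ and $J_t$ cross.
In a CAT(0) cube complex, two edges at a common vertex that are dual to crossing hyperplanes span a square, hence $m_{s,t} \neq \infty$.
It remains to set $D(g)=D(\{g\})$.
\end{proof}


\section{Linear equations on Coxeter groups}\label{sec3}

No character appears in this section, and the $K(\pi,1)$ conjecture is not used.
We prove two propositions, which will deal with dead vertices and with dead edges, respectively.
The first one follows from the descent basis of Solomon \cite{Sol68}, in the form given in \cite{DDJO06}.

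\begin{prop}\label{prop3_1}
Let $T \subseteq S$ be spherical.
There exists a function $f : W \to \Z$ such that $f(1)=1$ and
\[
\sum_{w \in W_X^T} (-1)^{\ell(w)} f(xw)=0
\]
for all $x \in W$ and all spherical $X \supsetneq T$.
\end{prop}

\begin{proof}
For spherical $X$, let $a_X \in \Z W$ be the sum of the elements of $W_X$.
For $w \in W$, the set $\Des(w)=\{s \in S \mid \ell(ws)<\ell(w)\}$ is spherical, and $w$ is the unique longest element of $wW_{\Des(w)}$ (see \cite[Section 4.7]{Dav08}).
Hence the elements $b_w=w\,a_{\Des(w)}$ form a basis of $\Z W$.

Suppose that $y \in \Z W$ satisfies $ys=y$ for all $s \in X$.
If $w$ has maximal length in the support of $y$, then $X \subseteq \Des(w)$, and so $b_ws=b_w$ for all $s \in X$.
Subtracting a multiple of $b_w$ and repeating, we write $y$ as a combination of elements $b_w$ with $X \subseteq \Des(w)$.

Let $\varphi : \Z W \to \Z$ be the coordinate corresponding to $b_{w_T}=a_T$.
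Since $\Des(w_T)=T$, we have $\varphi(xa_X)=0$ for $X \supsetneq T$.
Set $f(x)=(-1)^{\ell(x)} \varphi(xa_T)$.
Then $f(1)=1$, and the sum in the statement equals $(-1)^{\ell(x)} \varphi(xa_X)=0$.
\end{proof}

We say that an edge of $\Gamma$ is \emph{long} if its label is finite, even, and at least $6$.
Two edges $e,e'$ are \emph{orthogonal} if they are disjoint and $m_{s,t}=2$ for all $s \in e$ and $t \in e'$.

\begin{prop}\label{prop3_2}
There exists a function $f : W \to \Z$ such that $f(1)=1$ and
\begin{equation}\label{eq3_1}
\sum_{i=0}^{k-1} f\big(x(uv)^i\big)=0
\end{equation}
for all $x \in W$ and all $u,v \in S$ such that $\{u,v\}$ is a long edge, where $2k=m_{u,v}$.
\end{prop}

On a coset of $W_{\{u,v\}}$, these equations express the values of $f$ in terms of $2k-2$ of them.
We will choose these $2k-2$ elements in such a way that two edges can prescribe the value at the same element only if they are orthogonal.
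This requires three lemmas.
We set $\kappa=\sqrt 3-1$, so that
\[
\sqrt 3\,\kappa=2-\kappa=3-\sqrt 3 \quad \text{and} \quad \kappa(2+\kappa)=2\,.
\]

\begin{lem}\label{lem3_3}
Let $a,a' \in S$ with $m_{a,a'}=2$.
Let $\eta \in V^+$ be a root in which $\alpha_a$ and $\alpha_{a'}$ do not occur, and suppose that $c=-\langle \eta,\alpha_a \rangle$ and $c'=-\langle \eta,\alpha_{a'} \rangle$ are at least $\sqrt 3$.
For $t \in \R$, set $y_t=c\,\alpha_a+c'\alpha_{a'}+t\eta$.
If $y_2 \in \ZZ$, then $y_{\sqrt 3 \kappa} \in \ZZ$.
\end{lem}

\begin{proof}
The set $I=\{t \in \R \mid y_t \in \ZZ\}$ is a closed interval in $[0,\infty)$ that contains $2$.
Let $t_0 \le 2$ be its minimum.
The reflection of $W$ associated with $\eta$ maps $y_t$ to $y_{c^2+c'^2-t}$.
Hence $I$ contains $t_1=c^2+c'^2-t_0$, and $t_1 \ge 6-t_0 \ge 4$.
The element $aa'$ maps $y_{t_1}$ to $(t_1-1)\, y_{t_1/(t_1-1)}$.
It follows that
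\[
t_0 \le \frac{t_1}{t_1-1} \le \frac{6-t_0}{5-t_0}\,,
\]
that is, $t_0^2-6t_0+6 \ge 0$.
As $t_0 \le 2$, we obtain $t_0 \le 3-\sqrt 3 \le 2$, hence $\sqrt 3 \kappa \in I$.
\end{proof}

\begin{lem}\label{lem3_4}
Let $e=\{u,v\}$ and $e'=\{u',v'\}$ be distinct long edges that are not orthogonal.
Then the convex cone $C$ generated by
\[
\alpha_u\,, \quad \alpha_u+\kappa \alpha_v\,, \quad \alpha_{u'}\,, \quad \alpha_{u'}+\kappa \alpha_{v'}
\]
contains a non-zero element of $\ZZ$.
\end{lem}

\begin{proof}
Set $c=c_{u,v}$, $\gamma=\alpha_u+\kappa\alpha_v$, and $\delta=\kappa\alpha_u+2\alpha_v$, and define $c'$, $\gamma'$, $\delta'$ in the same way from $(u',v')$.
Since $c \ge \sqrt 3$, we have
\[
\langle \gamma,\alpha_u \rangle \le \kappa\,, \quad
\langle \gamma,\alpha_v \rangle <0\,, \quad
\langle \delta,\alpha_u \rangle <0\,, \quad
\langle \delta,\alpha_v \rangle \le 2+\kappa\,.
\]
If $s \notin e$ is adjacent in $\Gamma$ to a vertex of $e$, then $\langle \gamma,\alpha_s \rangle \le -\kappa$.
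Moreover, $u(\delta)=(2c-\kappa)\alpha_u+2\alpha_v$ belongs to $C$, because $\kappa(2c-\kappa) \ge \kappa(2+\kappa)=2$.
The same statements hold for $e'$.
As $\ZZ$ is $W$-invariant, it suffices to find a non-zero $y \in \ZZ$ whose orbit meets $C$.
We use Lemma \ref{lem2_3} without further mention.

{\it Case 1: $u'=v$.}
Then $u \notin e'$.
The vector $y=\alpha_u+2\gamma' \in C$ is antidominant, since $\langle y,\alpha_u \rangle \le 2-2\sqrt 3$, $\langle y,\alpha_v \rangle \le 2\kappa-\sqrt 3<0$, and $\langle y,\alpha_{v'} \rangle<0$.
The case $u=v'$ is symmetric.

{\it Case 2: $u=u'$.}
Suppose first that $m_{v,v'} \ge 3$, and let $y=\delta+\delta'$.
Then $u(y) \in C$.
We have $\langle y,\alpha_u \rangle<0$ and $\langle y,\alpha_v \rangle \le 4-2-2\sqrt 3 \kappa<0$, and likewise for $v'$.
So $y$ is antidominant.

Suppose now that $m_{v,v'}=2$.
We apply Lemma \ref{lem3_3} with $(a,a')=(v,v')$ and $\eta=\alpha_u$.
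The vector $y_2$ is antidominant, since it is orthogonal to $\alpha_v$ and $\alpha_{v'}$ and $\langle y_2,\alpha_u \rangle=4-c^2-c'^2<0$.
Hence $y=y_{\sqrt 3 \kappa} \in \ZZ$.
We have
\[
y=\frac c2\, \delta+\frac{c'}2\, \delta'-\mu\, \alpha_u\,, \quad \text{where } \mu=\kappa \Big( \frac{c+c'}2-\sqrt 3 \Big) \ge 0\,,
\]
and therefore $u(y) \in C$.

From now on we can assume that $u \notin e'$ and $u' \notin e$.

{\it Case 3: $u$ is adjacent to a vertex of $e'$, and $u'$ is adjacent to a vertex of $e$.}
The vector $y=\gamma+\gamma' \in C$ satisfies $\langle y,\alpha_u \rangle \le \kappa-\kappa=0$ and $\langle y,\alpha_v \rangle<0$, and likewise for $u'$ and $v'$.
So it is antidominant.
This covers the case $v=v'$.

Up to symmetry, we can now assume that $e \cap e'=\emptyset$ and $m_{u,u'}=m_{u,v'}=2$.

{\it Case 4: $m_{v,u'} \ge 3$.}
Let $y=\kappa\delta+2\gamma'$.
Then $u(y)=\kappa\, u(\delta)+2\gamma' \in C$.
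We have
\[
\langle y,\alpha_v \rangle \le \kappa(2+\kappa)-2=0\,, \quad
\langle y,\alpha_{u'} \rangle \le -2\kappa+2\kappa=0\,,
\]
and the products with $\alpha_u$ and $\alpha_{v'}$ are negative.
So $y$ is antidominant.

{\it Case 5: $m_{v,u'}=2$.}
Since $e$ and $e'$ are not orthogonal, $m_{v,v'} \ge 3$.
Suppose first that $m_{v,v'} \ge 4$, and let $y=\delta+\delta'$.
Then $uu'(y)=u(\delta)+u'(\delta') \in C$.
We have $\langle y,\alpha_u \rangle<0$ and $\langle y,\alpha_v \rangle \le 2+\kappa-2\sqrt 2<0$, and likewise for $u'$ and $v'$.
So $y$ is antidominant.

Suppose finally that $m_{v,v'}=3$.
We apply Lemma \ref{lem3_3} with $(a,a')=(u,u')$ and $\eta=\alpha_v+\alpha_{v'}$.
The vector $y_2$ is antidominant, since it is orthogonal to $\alpha_u$ and $\alpha_{u'}$, and its products with $\alpha_v$ and $\alpha_{v'}$ are $2-c^2$ and $2-c'^2$.
Hence $\ZZ$ contains
\[
y_{\sqrt 3 \kappa}=(c-\sqrt 3)\,\alpha_u+(c'-\sqrt 3)\,\alpha_{u'}+\sqrt 3\,(\gamma+\gamma') \in C\,. \qedhere
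\]
\end{proof}

We now define a height on $W$.
Choose a linear form $h : V \to \R$ with $h(\alpha_s) \ge 1$ for all $s \in S$.
For $w \in W$, let $H(w)$ be the sum of the numbers $h(\beta)$ over the $\ell(w)$ roots $\beta \in V^+$ such that $w^{-1}(\beta) \in -V^+$.
Then
\begin{equation}\label{eq3_2}
H(ws)-H(w)=h(w(\alpha_s)) \quad \text{for all } w \in W \text{ and } s \in S\,.
\end{equation}
A root $\beta=\sum \lambda_s\alpha_s \in V^+$ satisfies $2=\langle \beta,\beta \rangle \le 2\sum \lambda_s^2$, hence $h(\beta) \ge 1$.
Thus $H(w) \ge \ell(w)$, and we may argue by induction on $H(w)$.

Let $e=\{u,v\}$ be a long edge with label $2k$, and set $\phi=\pi/2k$.
The plane $V_e=\R\alpha_u \oplus \R\alpha_v$ is Euclidean.
Let $\omega_e \in V_e$ be defined by $\langle \omega_e,\alpha_u \rangle=\langle \omega_e,\alpha_v \rangle=1$.
As $x$ runs through $1,u,uv,uvu,\dots$, the vectors $x(\omega_e)$ run in cyclic order through the vertices of a regular $4k$-gon, and consecutive ones make an angle $\phi$.
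For $w \in W$, let $p_e(w)$ be the non-zero vector of $V_e$ such that $\langle p_e(w),y \rangle=h(w(y))$ for all $y \in V_e$.
By \eqref{eq3_2}, the function $w \mapsto H(w)+h(w(\omega_e))$ is constant on each coset $wW_e$.
Hence
\begin{equation}\label{eq3_3}
H(wx)-H(w)=\langle p_e(w),\, \omega_e-x(\omega_e) \rangle \quad \text{for all } x \in W_e\,.
\end{equation}
Choosing $h$ outside countably many hyperplanes, we can and do assume that $H$ is injective on every coset $wW_e$, for every long edge $e$.

\begin{defin}
The $2k-2$ elements of $wW_e$ on which $H$ is smallest are called \emph{$e$-low}.
The others are called \emph{$e$-high}.
\end{defin}

By \eqref{eq3_3}, $wx$ is $e$-low if and only if $x(\omega_e)$ is one of the $2k-2$ vertices of the polygon that make the smallest angles with $p_e(w)$.
In particular, the $e$-low elements of a coset are consecutive in the cyclic order.

\begin{lem}\label{lem3_5}
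Let $e$ and $e'$ be distinct long edges.
If some $w \in W$ is both $e$-high and $e'$-high, then $e$ and $e'$ are orthogonal.
\end{lem}

\begin{proof}
Let $\theta \in [0,\pi]$ be the angle between $p_e(w)$ and $\omega_e$.
Since $w$ is $e$-high, at least $2k-1$ vertices of the polygon make an angle at most $\theta$ with $p_e(w)$.
Hence $2\theta \ge (2k-2)\phi$.
As $\phi \le \pi/6$, the angle $\psi=\theta-\phi/2$ satisfies
\[
\frac \pi 4 \le \frac \pi 2-\frac{3\phi}2 \le \psi<\pi\,.
\]
Name the vertices $u,v$ of $e$ so that $h(w(\alpha_u)) \le h(w(\alpha_v))$.
The roots $\alpha_u$ and $\alpha_v$ lie on opposite sides of $\omega_e$, each at an angle $(\pi-\phi)/2$ from it.
So there is $\lambda>0$ such that
\[
h(w(\alpha_u))=-\lambda \sin \psi<0 \quad \text{and} \quad h(w(\alpha_v))=\lambda \sin(\psi+\phi)\,.
\]
Furthermore,
\[
\frac{\sin(\psi+\phi)}{\sin \psi}=\cos \phi+\sin \phi \cot \psi \le \cos \phi+\sin \phi \le \frac{\sqrt 3+1}2=\frac 1\kappa\,,
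\]
hence $h(w(\alpha_u+\kappa\alpha_v)) \le 0$.

The same argument applies to $e'$.
Thus $h \circ w$ is non-positive on the cone $C$ of Lemma \ref{lem3_4}.
But $h \circ w$ is positive on $\ZZ \setminus \{0\}$, by definition of $\ZZ$.
By Lemma \ref{lem3_4}, $e$ and $e'$ must be orthogonal.
\end{proof}

What remains is a confluence argument, as in Bergman's diamond lemma \cite{Ber78}.

\begin{proof}[Proof of Proposition \ref{prop3_2}]
Let $e$ be a long edge with label $2k$.
List the elements $x_j$, $j \in \Z/4k\Z$, of a coset of $W_e$ in cyclic order.
On this coset, the equations \eqref{eq3_1} for the two orderings of $e$ read
\[
f(x_j)+f(x_{j+2})+\cdots+f(x_{j+2k-2})=0 \quad \text{for all } j\,.
\]
Any $2k-2$ consecutive integer values extend uniquely to a solution of this recurrence indexed by $\Z$.
This solution is $2k$-periodic, so it is defined on $\Z/4k\Z$.
Therefore, the equations \eqref{eq3_1} for the edge $e$ are equivalent to a system
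\begin{equation}\label{eq3_4}
f(w)=\sum_{x \in W_e} n_e(w,x)\, f(wx) \quad \text{for all $e$-high } w\,,
\end{equation}
where the $n_e(w,x)$ are integers that vanish unless $wx$ is $e$-low.
These integers are determined by the set of $x$ such that $wx$ is $e$-low.
So they depend on $w$ only through $p_e(w)$.

We define $f(w)$ by induction on $H(w)$, in such a way that \eqref{eq3_4} holds for every $e$ for which $w$ is $e$-high.
If there is no such $e$, we set $f(w)=1$.
This applies to $w=1$.
Otherwise, the right-hand sides of \eqref{eq3_4} are already defined, and we must check that they agree.

Suppose that $w$ is $e$-high and $e'$-high, with $e \neq e'$.
By Lemma \ref{lem3_5}, the groups $W_e$ and $W_{e'}$ commute, and $W_e$ fixes $V_{e'}$ pointwise.
Hence, for $x \in W_e$, we have $p_{e'}(wx)=p_{e'}(w)$.
So $wx$ is $e'$-high and $n_{e'}(wx,x')=n_{e'}(w,x')$ for all $x' \in W_{e'}$.
If $n_e(w,x) \neq 0$, then $H(wx)<H(w)$, and the induction hypothesis applies to $wx$.
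Thus
\[
\sum_{x \in W_e} n_e(w,x)\, f(wx)=\sum_{x \in W_e} \sum_{x' \in W_{e'}} n_e(w,x)\, n_{e'}(w,x')\, f(wxx')\,.
\]
The last expression is symmetric in $e$ and $e'$, which completes the proof.
\end{proof}


\section{Homological invariants}\label{sec4}

In this section $\chi$ is a non-resonant character of $A$ and $\NN$ is its Novikov ring.
A dead edge cannot have label $4$, so it is long.
By the classification of finite Coxeter groups, a dead edge contained in a spherical subset $X$ is therefore a connected component of $\Gamma_X$.
Note also that $X^\dagger$ is a dead subset, and that $Y \subseteq X$ implies $Y^\dagger \subseteq X^\dagger$.

\begin{lem}\label{lem4_1}
For every spherical subset $X$, the element $[X:X^\dagger]$ is a unit of $\NN$.
\end{lem}

\begin{proof}
By Lemma \ref{lem2_1}\,(2), we can assume that $\Gamma_X$ is connected and is not a dead edge.
Set $T=X^\dagger$ and $|w|=\chi(\sigma(w))$.
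It suffices to show that $|w|$ attains its minimum on $W_X^T$ only once.

Suppose that $\chi \ge 0$ on $X$.
Then $T=X \cap S_0$.
A reduced expression of $w \in W_X^T \setminus \{1\}$ ends with a letter outside $T$, hence $|w|>0=|1|$.
If $\chi \le 0$ on $X$, the same argument shows that the maximum is attained only once.
The map $w \mapsto w_Xww_T$ permutes $W_X^T$, and $|w_Xww_T|=|w_X|-|w|$.
So the minimum is also attained only once.

Suppose now that $\chi$ takes both signs on $X$.
Then $\Gamma_X$ is of type $I_2(2k)$, $B_p$, or $F_4$, and it has exactly one edge $\{s_1,s_2\}$ with an even label.
In type $B_p$ we number the vertices as in the introduction.
The values of $\chi$ on $X$ are $\chi(s_1)$ and $\chi(s_2)$, both are non-zero, and $T=\emptyset$.
Let $q$ be a variable, and set $y=q^{\chi(s_1)}$ and $x=q^{\chi(s_2)}$.
By \cite{Mac72}, the sum $\sum_{w \in W_X} q^{|w|}$ is given in the three types by
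\begin{gather*}
(1+x)(1+y)\sum_{i=0}^{k-1}(xy)^i\,, \qquad
\prod_{i=0}^{p-1}(1+x^iy)(1+x+\cdots+x^i)\,,\\
(1+x)(1+x+x^2)(1+y)(1+y+y^2)(1+x^2y)(1+xy^2)\prod_{i=1}^3(1+x^iy^i)\,.
\end{gather*}
Each factor has the form $1+q^a+\cdots+q^{ja}$.
We have $a \neq 0$ in all of them, because $\{s_1,s_2\}$ is not dead and $\chi$ is non-resonant; here we use that $F_4$ has two subgraphs of type $B_3$.
So the lowest power of $q$ has coefficient $1$ in each factor, hence also in the product.
\end{proof}

\begin{rem}\label{rem4_2}
The link conditions of \cite{EM24} concern the spherical subsets $T$ such that $\chi$ vanishes on the center of $A_T$.
They bound from below the connectivity, or the acyclicity, of the poset $\mathcal J_T$ of spherical $X \supseteq T$ such that $\chi$ does not vanish on the center of $A_X$.
For connected $\Gamma_X$ this center is generated by a power of $\sigma(w_X)$, and in the three types above $|w_X|$ is a positive multiple of $\chi(s_1)+\chi(s_2)$ or of $\chi(s_1)+(p-1)\chi(s_2)$.
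Hence these subsets $T$ are exactly our dead subsets.
For $X \in \mathcal J_T$, the simplices of $L_T$ contained in $X$ form a cone, with any element of $X \setminus X^\dagger$ as apex.
By Quillen's fiber lemma, $L_T$ is homotopy equivalent to $\mathcal J_T$.
\end{rem}

Let $\CC=\NN \otimes_{\Z A} P_*$, where $P_*$ is the complex of Theorem \ref{thm2_6}.
For a dead subset $T$, let $\CC^{\le T}$ and $\CC^{<T}$ be the subcomplexes spanned by the $e_X$ with $X^\dagger \subseteq T$ and $X^\dagger \subsetneq T$, respectively.
We set $\CC^T=\CC^{\le T}/\CC^{<T}$.
Whenever $T$ is fixed, we order $S$ so that the elements of $T$ come last.
We denote by $\tilde C_*(L_T)$ the augmented simplicial chain complex of $L_T$, in which the empty simplex has degree $-1$.

\begin{lem}\label{lem4_3}
Let $T$ be a dead subset.
The map $\lambda e_X \mapsto \lambda\,[X:T] \otimes (X \setminus T)$ is an isomorphism of complexes $\CC^T_* \to \NN \otimes_\Z \tilde C_{*-|T|-1}(L_T)$.
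\end{lem}

\begin{proof}
The module $\CC^T$ is free on the $e_X$ with $X^\dagger=T$, so the map is bijective by Lemma \ref{lem4_1}.
In $\CC^T$, only the terms of $\partial e_X$ with $s \in X \setminus T$ survive.
For these terms $\varepsilon(X,s)=\varepsilon(X \setminus T,s)$, and $[X:X \setminus \{s\}]\,[X \setminus \{s\}:T]=[X:T]$ by Lemma \ref{lem2_1}\,(1).
\end{proof}

The difficulty is that a homology class of $\CC^T$ could be killed in $\CC$ by cells whose dead part is larger than $T$.
The next lemma rules this out.
Let $\MM$ be the group of functions $F : A \to \Z$ such that $\chi$ is bounded above on the support of $F$.
It is a left $\NN$-module for the action
\[
(\lambda F)(x)=\sum_{g \in A} \lambda_g\, F(xg)\,,
\]
where the sum has only finitely many non-zero terms.

\begin{lem}\label{lem4_4}
Let $T$ be a dead subset.
There exists $F \in \MM$ such that $F(1)=1$ and $[X:T]\,F=0$ for every spherical $X \supseteq T$ with $X^\dagger \neq T$.
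\end{lem}

\begin{proof}
Set $T_0=T \cap S_0$.
Let $f_0 : W_{S_0} \to \Z$ be given by Proposition \ref{prop3_1} applied to $\Gamma_{S_0}$ and $T_0$.
Let $f_1 : W_{S_1} \to \Z$ be given by Proposition \ref{prop3_2} applied to $\Gamma_{S_1}$.
Let $\bar\rho_i : A \to W_{S_i}$ be the retraction of Lemma \ref{lem2_2} followed by the projection onto the Coxeter group.
We define
\[
F(x)=\begin{cases}
f_0(\bar\rho_0(x))\, f_1(\bar\rho_1(x)) & \text{if } \chi(x)=0\,,\\
0 & \text{otherwise}\,.
\end{cases}
\]
Then $F \in \MM$ and $F(1)=1$.
Let $X$ be as in the statement.
By Lemma \ref{lem2_1}\,(1), it suffices to find $T'$ with $T \subseteq T' \subseteq X$ and $[T':T]\,F=0$.

Suppose that $X \setminus T$ contains a dead vertex $s$, and set $T'=T \cup \{s\}$.
The dead edges of $T$ are components of $\Gamma_{T'}$, hence $[T':T]=[T_0 \cup \{s\}:T_0]$.
Multiplying $x$ on the right by an element of $A_{S_0}$ changes neither $\chi(x)$ nor $\bar\rho_1(x)$.
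So $[T':T]\,F=0$ by the choice of $f_0$.

Otherwise, $X$ contains a dead edge $e=\{u,v\}$ that is not contained in $T$.
Since the dead edges in $X$ are components of $\Gamma_X$, the edge $e$ is disjoint from $T$, and $T'=T \cup e$ satisfies $[T':T]=[e:\emptyset]$.
Let $2k=m_{u,v}$.
By Lemma \ref{lem2_1}\,(3),
\[
[e:\emptyset]=(1-v) \Big( \sum_{i=0}^{k-1}(uv)^i-u \sum_{i=0}^{k-1}(vu)^i \Big)\,.
\]
Multiplying $x$ on the right by $uv$ or by $vu$ changes neither $\chi(x)$ nor $\bar\rho_0(x)$.
So each of the two sums annihilates $F$, by the choice of $f_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1_1}]
Filtering $\CC$ by the cardinality of $X^\dagger$, we obtain a finite filtration whose successive quotients are direct sums of complexes $\CC^T$.
A filtration of the same kind is used in \cite{EM24} for infinite cyclic covers.

Suppose that $\chi$ satisfies the $n$-link condition.
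By Lemma \ref{lem4_3} and the universal coefficient theorem, $H_i(\CC^T)=0$ for all dead $T$ and all $i \le n$.
Hence $H_i(\CC)=0$ for $i \le n$, and $[\chi] \in \Sigma^n(A,\Z)$ by Theorem \ref{thm2_5}.
This is the implication known from \cite{EM24}.

Conversely, suppose that the $n$-link condition fails.
The $0$-link condition holds because $\chi \neq 0$, and the sets $\Sigma^n(A,\Z)$ decrease with $n$.
So we can assume that the $(n-1)$-link condition holds.
Then there are a dead subset $T$ and a cycle $z \in \tilde C_{n-1-|T|}(L_T)$ that is not a boundary.
We show that $H_n(\CC) \neq 0$.

Let $F$ be given by Lemma \ref{lem4_4}.
We define $\Psi : \CC_* \to \tilde C_{*-|T|-1}(L_T)$ by
\[
\Psi(\lambda e_X)=\begin{cases}
\big( \lambda\,[X:T]\,F \big)(1) \cdot (X \setminus T) & \text{if } X^\dagger=T\,,\\
0 & \text{otherwise}\,.
\end{cases}
\]
We claim that $\Psi$ is a chain map of abelian groups.
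If $T \not\subseteq X$, then both $\Psi(\lambda e_X)$ and $\Psi(\partial(\lambda e_X))$ vanish.
If $T \subseteq X$, then Lemma \ref{lem2_1}\,(1) gives
\[
\Psi(\partial(\lambda e_X))=\big( \lambda\,[X:T]\,F \big)(1) \cdot \sum_s \varepsilon(X \setminus T,s)\, \big(X \setminus (T \cup \{s\})\big)\,,
\]
where $s$ runs through the elements of $X \setminus T$ such that $(X \setminus \{s\})^\dagger=T$.
If $X^\dagger=T$, this equals $\partial \Psi(\lambda e_X)$.
If $X^\dagger \neq T$, it equals $0$ by the choice of $F$.
This proves the claim.

The complex $\CC^{<T}$ has a finite filtration whose successive quotients are direct sums of complexes $\CC^{T'}$.
By the $(n-1)$-link condition, $H_{n-1}(\CC^{<T})=0$.
Hence $H_n(\CC^{\le T}) \to H_n(\CC^T)$ is surjective.
Choose a cycle $\zeta \in \CC^{\le T}_n$ whose class maps to that of $1 \otimes z$, under the identification of Lemma \ref{lem4_3}.
The map $\Psi$ vanishes on $\CC^{<T}$, and it induces on $\CC^T$ the map $\lambda \otimes Y \mapsto (\lambda F)(1) \cdot Y$.
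Since $F(1)=1$, the cycle $\Psi(\zeta)$ is homologous to $z$.
It follows that $\zeta$ is not a boundary in $\CC$.
By Theorem \ref{thm2_5}, $[\chi] \notin \Sigma^n(A,\Z)$.
\end{proof}


\section{Homotopical invariants}\label{sec5}

Given a character $\chi$ of $A$, we denote by $\Lambda$ the simplicial complex whose simplices are the non-empty free of infinity subsets of $S_1$.
It contains $L_\emptyset$.
The following lemma holds for all $\Gamma$ and $\chi$.
Its proof adapts the projection onto a vertex link used in \cite{BB97}.

\begin{lem}\label{lem5_1}
If $[\chi] \in \Sigma^2(A)$, then every loop in $L_\emptyset$ is null-homotopic in $\Lambda$.
\end{lem}

\begin{proof}
Let $E$ be the universal cover of the Salvetti complex.
Translating the inclusion in the definition of $\Sigma^2(A)$, we find $b \ge 1$ such that every loop in $E_b$ is null-homotopic in $E_1$.

Let $D$ be given by Proposition \ref{prop2_7} applied to $\Gamma_{S_1}$.
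A vertex $g$ of $E_1$ satisfies $\chi(\rho_1(g))=\chi(g)>0$, hence $\rho_1(g) \neq 1$, and we can choose $\tau(g) \in D(\rho_1(g))$.
The vertices of a cell of $E_1$ lie in a coset $gA_X$ with $X$ spherical, and $\rho_1$ maps this coset to $\rho_1(g)A_{X \cap S_1}$.
So their images under $\tau$ span a simplex of $\Lambda$.
By induction on the skeleta, $\tau$ extends to a continuous map $E_1 \to \Lambda$ that sends each cell into the corresponding simplex.

Let $(s_0,s_1,\dots,s_l=s_0)$ be an edge loop in $L_\emptyset$.
Choose a power $g_i$ of $s_i$ with $\chi(g_i) \ge b$, and with $g_l=g_0$.
Then $\tau(g_i)=s_i$.
Let $X=\{s_i,s_{i+1}\}$.
Since $X$ is spherical and $X^\dagger=\emptyset$, the character $\chi$ does not vanish on the center of $A_X$.
Hence its restriction lies in $\Sigma^1(A_X)$, which means that the vertices with $\chi \ge 0$ span a connected subgraph of the Cayley graph of $(A_X,X)$ (see \cite{BNS87,MMV98}).
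Translating this subgraph by whichever of $g_i$ and $g_{i+1}$ has the smaller value of $\chi$, we get an edge path from $g_i$ to $g_{i+1}$ in $E_b$ whose vertices lie in $A_X$.
By Proposition \ref{prop2_7}\,(1), $\tau$ maps this path into the edge $X$ of $\Lambda$.

These paths form a loop in $E_b$ whose image under $\tau$ is homotopic to the given loop.
Since it is null-homotopic in $E_1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1_3}]
Suppose that the $n$-link condition holds and that $L_\emptyset$ is simply connected.
For a dead subset $T$, the complex $L_T$ is then non-empty and connected if $|T|=1$, and non-empty if $|T|=2$.
So the homotopical $2$-link condition holds, and $[\chi] \in \Sigma^2(A)$ by the result of \cite{EM24} recalled in the introduction.
By Theorems \ref{thm1_1} and \ref{thm2_4}\,(2), $[\chi] \in \Sigma^n(A)$.

Conversely, suppose that $[\chi] \in \Sigma^n(A)$.
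By Theorem \ref{thm1_1}, the $n$-link condition holds.
So $L_\emptyset$ is connected, and $L_e$ is non-empty and connected for every dead edge $e$ (if there is a dead edge, then $n \ge 3$).
By the assumption on $\Gamma$, all simplices of $\Lambda$ of dimension at most $2$ are spherical.
Hence the $2$-skeleton of $\Lambda$ is obtained from that of $L_\emptyset$ by adding each dead edge $e=\{u,v\}$, together with the triangles $\{u,a,v\}$ for the vertices $a$ of $L_e$.

If $\{a,a'\}$ is an edge of $L_e$, then $\{u,a,a'\}$ and $\{v,a,a'\}$ are simplices of $L_\emptyset$.
As $L_e$ is connected, all the paths $(u,a,v)$ are homotopic in $L_\emptyset$.
Therefore $\pi_1(L_\emptyset) \to \pi_1(\Lambda)$ is an isomorphism.
By Lemma \ref{lem5_1}, $L_\emptyset$ is simply connected.
\end{proof}

When $L_e$ is disconnected, a dead edge may kill part of $\pi_1(L_\emptyset)$.
The next lemma shows how a label $6$ can kill a perfect group.
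We denote by $Q$ the alternating group on five letters.

\begin{lem}\label{lem5_2}
Let $\varphi : Q \to G$ be a homomorphism and let $c \in G$.
If $(\varphi(x)c)^3=c^3$ for all $x \in Q$, then $\varphi$ is trivial.
\end{lem}

\begin{proof}
Suppose not.
As $Q$ is simple, we can identify it with its image.
The element $c^3$ commutes with $c$ and with all $xc$, so it centralizes $Q$.
Write $x'=cxc^{-1}$.
The hypothesis says that $xx'x''=1$ for all $x \in Q$.
Applying this to $xy$, $x$, and $y$, we obtain $xyx'y'=(x''y'')^{-1}=yy'xx'$, that is,
\[
y'x=(y^{-1}xy)\,(xyx^{-1})'\,.
\]
So $Qy'x=Q(xyx^{-1})'$ for all $x,y \in Q$.
Computing the coset $Qy'xz$ in one step and in two steps, we get
\[
Q\big( (xz)y(xz)^{-1} \big)'=Q\big( (zx)y(zx)^{-1} \big)' \quad \text{for all } x,y,z \in Q\,.
\]
Hence $w' \in Q$ for every $w$ of the form $(xz)y(xz)^{-1}(zx)y^{-1}(zx)^{-1}$.
The set of these elements is invariant under conjugation in $Q$.
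It is not $\{1\}$, because $Q$ is non-abelian with trivial center.
So it generates $Q$, and $c$ normalizes $Q$.

The automorphism $x \mapsto x'$ has order dividing $3$, and the outer automorphism group of $Q$ has order $2$.
Thus $x'=dxd^{-1}$ for some $d \in Q$ with $d^3=1$.
Then $(xd)^3=xx'x''=1$ for all $x \in Q$, which is absurd.
\end{proof}

The proof below uses the semidirect product of an Artin group by a group of deck transformations.
In the right-angled case this construction comes from Leary \cite{Lea18}.

\begin{proof}[Proof of Theorem \ref{thm1_4}]
Let $\Theta$ be the graph with vertices $u$, $v$, and $a_x$ for $x \in Q$, in which each $a_x$ is joined to $u$ and to $v$.
Its fundamental group is free on the loops $(u,a_x,v,a_1,u)$, $x \neq 1$, and we map it onto $Q$ by sending this loop to $x$.
Attaching finitely many discs to kill the kernel, we obtain a finite simplicial complex with fundamental group $Q$ that contains $\Theta$ as a subcomplex.

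Let $L$ be its barycentric subdivision relative to $\Theta$.
A simplex of $L$ is spanned by a possibly empty simplex $\theta$ of $\Theta$ and the barycenters of a chain of simplices that contain $\theta$ and do not belong to $\Theta$.
Since $\Theta$ has no cycle of length $3$, $L$ is a flag complex.
The vertices $u$ and $v$ are not adjacent in $L$, and every path from $u$ to $v$ is homotopic to some $(u,a_x,v)$.

Let $S$ be the vertex set of $L$.
We define $\Gamma$ by $m_{u,v}=6$, $m_{s,t}=2$ if $\{s,t\}$ is an edge of $L$, and $m_{s,t}=\infty$ otherwise.
It is of FC type.
Let $\chi(v)=-1$, and $\chi(s)=1$ for $s \neq v$.
There is no dead vertex, and $\{u,v\}$ is the only dead edge.
So $L_\emptyset=L$, which is not simply connected.
We now prove that $\Ker(\chi)$ is finitely presented.

The universal cover $\tilde L$ of $L$ is a finite flag complex on which $Q$ acts.
In $\tilde L$, every lift of $u$ and every lift of $v$ have a common neighbor, which is a lift of some $a_x$.
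Let $\tilde\Gamma$ be the Coxeter graph on the vertices of $\tilde L$ with $m_{s,t}=2$ on the edges of $\tilde L$, $m_{s,t}=6$ between each lift of $u$ and each lift of $v$, and $m_{s,t}=\infty$ otherwise.
We set $G=A[\tilde\Gamma] \rtimes Q$.
The quotient of $G$ by the normal closure of $Q$ is $A[\Gamma]$.
We still denote by $\chi$ the induced character of $G$, and we denote its kernel by $K$.

We first show that $K$ is finitely presented.
Let $B$ be the right-angled Artin group of $\tilde L$, and let $B_0$ be the kernel of $\chi$ on $B$.
After inverting the lifts of $v$, the group $B_0$ is the Bestvina--Brady group of the simply connected flag complex $\tilde L$.
So it is finitely presented \cite{BB97}.
The group $A[\tilde\Gamma]$ is the quotient of $B$ by finitely many relators $(\tilde u\tilde v)^3(\tilde v\tilde u)^{-3} \in B_0$.
Each of them commutes with a generator on which $\chi=1$, namely a common neighbor of $\tilde u$ and $\tilde v$.
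Hence their normal closures in $B$ and in $B_0$ coincide.
It follows that $K \cap A[\tilde\Gamma]$ is finitely presented, and it has finite index in $K$.

From now on $u$ and $v$ denote fixed lifts.
For $j \in \Z$, let $Q_j$ be the normal closure of $u^jQu^{-j}$ in $K$.
It is also the normal closure in $K$ of $gQg^{-1}$, for any $g \in G$ with $\chi(g)=j$.
The subgroups $Q_j$ together generate the normal closure of $Q$ in $G$.
For $x \in Q$, the relation between the generators $u$ and $xvx^{-1}$ reads $(uxvx^{-1})^3=(xvx^{-1}u)^3$.
In $K/Q_0$ it becomes
\[
\big( (uxu^{-1})\,uv \big)^3=\big( (vx^{-1}v^{-1})\,vu \big)^3\,.
\]
In $K/Q_0Q_{-1}$ the right-hand side equals $(vu)^3=(uv)^3$.
Lemma \ref{lem5_2}, with $c=uv$, then gives $Q_1 \subseteq Q_0Q_{-1}$.
In $K/Q_0Q_1$ the left-hand side equals $(uv)^3=(vu)^3$.
Lemma \ref{lem5_2}, with $c=vu$, then gives $Q_{-1} \subseteq Q_0Q_1$.
Conjugating by powers of $u$, we obtain
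\[
Q_{j+1} \subseteq Q_jQ_{j-1} \quad \text{and} \quad Q_{j-1} \subseteq Q_jQ_{j+1} \quad \text{for all } j \in \Z\,.
\]
So all the $Q_j$ lie in $Q_0Q_1$, and the kernel of $\chi$ on $A[\Gamma]$ is $K/Q_0Q_1$.
This is the quotient of a finitely presented group by the normal closure of a finite set, hence it is finitely presented.
The last assertion of the theorem follows from Theorem \ref{thm2_4}\,(1).
\end{proof}


\end{document}
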